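# Exact Two-Particle Dynamics and Instability of the Incoherent Metal in the Two-Channel Kondo Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy two-particle dynamics of the paramagnetic two-channel Kondo lattice is solved in the limit of infinite dimensions. The inputs are the metallic character of the phase and the conformal solution of the two-channel impurity. The spin, channel and odd-frequency pair susceptibilities have exponents that depend on wave vector and filling but not on the exchange coupling. At every filling some of these exponents are complex, and a Bethe–Salpeter eigenvalue diverges as $T\to0$. The incoherent metal is therefore never the ground state. At half filling the uniform spin susceptibility has no logarithm, and saturates with a $T^{0.59}$ cusp.

*Keywords: non-Fermi liquid, Kondo lattice, susceptibilities*

## Introduction

In Landau's theory, the quasiparticles that describe the one-electron spectrum of a metal also describe its collective response. Their interaction fixes the susceptibilities and decides whether the metal survives to $T=0$. There is no comparable scheme when quasiparticles are absent. One is needed for heavy fermion compounds such as UBe$_{13}$, where superconductivity sets in while the resistivity is still very large [1].

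The two-channel Kondo lattice is a standard model of this situation. Jarrell, Pang, Cox, Anders and Chattopadhyay [2] simulated its paramagnetic phase in infinite dimensions. They found an incoherent metal whose scattering rate extrapolates to a nonzero value at $T=0$, and attributed this to a degenerate ground state.

Later simulations found antiferromagnetism [3], channel order [4] and odd-frequency pairing [3,5] at particular couplings and fillings. References [3] and [5] disagree on the wave vector and nature of the pairing transition. Reference [4] argued from the residual entropy that some order should always occur. It also found, without an explanation, that at half filling the uniform susceptibility saturates while the local one diverges. Analytic work has used a Lorentzian band, for which the bath does not renormalize [6], or large-degeneracy and perturbative methods [7]. We know of no derivation of the low-energy lattice susceptibilities of the spin-1/2 model, or of its instability at general filling.

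In this paper we supply both. We diagonalize the fixed-point vertex in closed form and obtain one equation for the exponents at every wave vector and filling. We find the scaling functions of the susceptibilities, and we show that the incoherent metal is unstable at low temperature for every coupling and filling at which it exists.

## Motivation

A two-channel impurity has logarithmically divergent spin, channel and odd-frequency pair susceptibilities [8,9]. One might try to describe the lattice by coupling these with a constant intersite exchange. That misses the main effect. A modulation of the self-energy changes the bath of every site at all frequencies. In an incoherent metal this feedback tends to a nonzero constant at low frequency, so it is scale invariant and can change the exponents.

We borrow the method of reading exponents from a conformal kernel from the Sachdev–Ye–Kitaev model [10], where complex exponents are known to signal instabilities [11]. Here the kernel comes from an exact impurity vertex, and no large-degeneracy limit is taken.

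## Model

The Hamiltonian is

$$H=J\sum_{i,\alpha}\mathbf S_i\cdot\mathbf s_{i\alpha}-\frac{t^*}{2\sqrt d}\sum_{\langle ij\rangle\alpha\sigma}(c^\dagger_{i\alpha\sigma}c_{j\alpha\sigma}+{\rm h.c.})-\mu\sum_{i\alpha\sigma}c^\dagger_{i\alpha\sigma}c_{i\alpha\sigma},\tag{1}$$

with spin-1/2 moments, channels $\alpha=1,2$, $J>0$ and $t^*=1$. There are $N$ electrons per site and channel, so $N=1$ is half filling.

On the hypercubic lattice with $d\to\infty$, the energies $\epsilon_k$ and $\epsilon_{k+q}$ are jointly Gaussian, with variance 1/2 and correlation coefficient $X=d^{-1}\sum_i\cos q_i$. Uniform order has $X=1$ and staggered order has $X=-1$. The lattice maps onto an impurity with hybridization $\Delta$ [12]:

$$G=\Big\langle\frac1{\zeta-\epsilon}\Big\rangle=\frac1{\zeta-\Delta},\qquad \zeta=i\omega+\mu-\Sigma(i\omega).\tag{2}$$

Our results rest on two inputs.

**(A) The paramagnetic solution is metallic.** For $\omega_n>0$ we assume $\Delta(i\omega_n)=\Delta_0+O[(\omega_n/T_0)^a]$, with $a>0$ and $\gamma\equiv-{\rm Im}\,\Delta_0>0$. Here $T_0$ is the lattice Kondo scale. This specifies the phase of Ref. [2] and excludes insulating solutions at large $J$.

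**(B) An impurity in such a bath flows to the two-channel fixed point** [8]. We use it in the form given by Maldacena and Ludwig [13]. Represent the bath by right-moving fermions
$$\psi_a\propto e^{i(\vartheta_c+\sigma\vartheta_s+\tau\vartheta_f+\sigma\tau\vartheta_x)/2},$$
where $a=(\sigma,\tau)$ and $\sigma,\tau=\pm1$ label spin and channel. The outgoing field $\psi^o$ is the incoming field $\psi^i$ with $\vartheta_x$ reversed and $\vartheta_c$ shifted by a constant. Spin-singlet pair currents acquire a factor $e^{i\varphi}$, and spin-triplet ones a factor $-e^{i\varphi}$. Particle-hole symmetry gives $\varphi=0$.

Input (B) is exact in the usual sense of boundary conformal field theory, and our derivation has the same status.

## Formalism

*Fermi-level parameters.* Since $\langle\psi^o\psi^{i\dagger}\rangle=0$, the elastic amplitude $1-2i\gamma G$ vanishes, as used in Ref. [6]. Thus $G(i0^+)=-i/2\gamma$, and Eq. (2) gives ${\rm Im}\,\zeta=\gamma$. For the Gaussian band ${\rm Re}\,G$ has the sign of ${\rm Re}\,\zeta$, so

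$$\zeta(i0^+)=i\gamma,\qquad\Big\langle\frac{\gamma^2}{\gamma^2+\epsilon^2}\Big\rangle=\sqrt\pi\,\gamma e^{\gamma^2}{\rm erfc}\,\gamma=\frac12.\tag{3}$$

The average increases with $\gamma$, and the unique root is $\gamma=0.433$.

The pair currents carry the factor $e^{i\vartheta_c}$, and the charge density is $\partial_x\vartheta_c/\pi$. Hence $\varphi=\pi(Q-2)$, where $Q$ is the charge displaced by the impurity site. This is Friedel's rule for the charge sector [14]. Adding the site and bath contributions gives
$$Q=2N-\frac4\pi\,{\rm Im}\int_{\omega=0^+}^{\infty}G\,d\Delta .$$
By Eq. (2), $G\,d\Delta=d[\langle\ln(\zeta-\epsilon)\rangle+\ln G]$. The bracket vanishes at infinity, and by Eq. (3) it is real at $\omega=0^+$. Therefore

$$\varphi=2\pi(N-1).\tag{4}$$

*Bethe–Salpeter equation.* Let a weak field $B$, of wave vector $q$ and Matsubara frequency $\Omega$, induce a self-energy $\Phi(\omega)$. The impurity responds as $\Phi=\Phi_B+K\,\delta\Delta$. Here $\Phi_B$ is the response at fixed bath, and $K$ is the connected impurity four-point function with two legs amputated.

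At $\Omega=0$ the lattice gives $\delta G=\langle G_kG_{k+q}\rangle\Phi$, while the impurity gives $\delta G=G^2(\delta\Delta+\Phi)$. Equating them,

$$\Phi=\Phi_B+Km\Phi,\qquad m=\frac{\langle G_kG_{k+q}\rangle}{G^2}-1 .\tag{5}$$

This form is familiar from the dual fermion method [15]. For $\Omega\ne0$, one Green's function in each product is evaluated at $\omega+\Omega$. For pairing, $m$ is replaced by

$$p(X;\zeta)=\frac1{|G|^2}\Big\langle\frac1{(\zeta-\epsilon_k)(\zeta^*-\epsilon_{q-k})}\Big\rangle-1 .$$

To find the sign of $p$, write the two resolvents as integrals over times $s,s'>0$ and perform the Gaussian average. With $y=s-s'$ and $P=ss'$,

$$|G|^2p=\int_0^\infty\! dP\,e^{-P/2}(e^{XP/2}-1)\int_{-\infty}^\infty\! dy\,e^{iy\,{\rm Re}\zeta-y^2/4}\,\frac{e^{-{\rm Im}\zeta\sqrt{y^2+4P}}}{\sqrt{y^2+4P}}.\tag{6}$$

The last factor is completely monotone in $y^2$, so it is a positive mixture of Gaussians. The inner integral is therefore positive. It follows that *at every frequency $p$ increases with $X$ and has the sign of $X$.*

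Write $p(X)=p(X;i\gamma)$. Equation (3) and the identity $dG/d\zeta=2-2\zeta G$ give
$$p(1)=1,\qquad p(-1)=4\gamma^2-1=-0.251 .$$
Whenever $\zeta$ is imaginary, the symmetry of the band gives $m=p(-X;\zeta)$. This holds at low frequency for every filling, and at all frequencies for $N=1$.

*The vertex.* Because the bath is Gaussian, a leg of frequency $\omega$ in a connected correlator of $c$ becomes a leg of $\psi$ when multiplied by $-i\sqrt{2\gamma}\,{\rm sgn}\,\omega$. For $\omega>0$, $c$ becomes $\psi^o$ and $c^\dagger$ becomes $\psi^{i\dagger}$. For $\omega<0$ the labels $o$ and $i$ are exchanged.

The four factors multiply to $4\gamma^2=|G|^{-2}$. Hence $K\delta\Delta$ is the connected part of

- $\langle\psi_a\psi_b^\dagger\psi_c\psi_d^\dagger\rangle\,\delta\Delta_{dc}$ in the particle-hole sectors;
- $-\langle\psi^o_a\psi^i_c\psi_d^{i\dagger}\psi_b^{o\dagger}\rangle\,\delta\Delta_{db}$ in the pair sectors.

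Place the outgoing fields at complex coordinates $z_{1,2}$ and the incoming ones at $w_{1,2}$. Define $u=(z_1-w_1)(z_2-w_2)$, $v=(z_1-w_2)(z_2-w_1)$ and

$$f_\lambda=\frac1{\sqrt{uv}},\qquad f_\kappa=\frac1{v+\sqrt{uv}} .$$

We omit a common factor $(2\pi)^{-2}$. Input (B) gives
$$\langle\psi^o_a\psi^{o\dagger}_a\psi^i_c\psi^{i\dagger}_c\rangle=\frac{(u/v)^{\pm1/2}}{u-v},$$
with the lower sign when $a$ and $c$ differ in both spin and channel. Subtract the disconnected part $1/(u-v)$ and use spin and channel symmetry. This yields the first of the two correlators [8,13]

$$\langle\psi^o_a(z_1)\psi^{o\dagger}_b(z_2)\psi^i_c(w_1)\psi^{i\dagger}_d(w_2)\rangle_{\rm conn}=(f_\kappa-4\Pi f_\lambda)_{ac,bd},\tag{7}$$

$$\langle\psi^o_a(z_1)\psi^o_c(z_2)\psi^{i\dagger}_d(w_2)\psi^{i\dagger}_b(w_1)\rangle=e^{i\varphi}(P_\tau-P_\sigma)_{ac,bd}\,f_\lambda .\tag{8}$$

Here $\Pi=(1-\boldsymbol\sigma\cdot\boldsymbol\sigma')(1-\boldsymbol\tau\cdot\boldsymbol\tau')/16$ projects on the spin and channel singlet, and $P_\sigma,P_\tau$ exchange spins and channels. In Eq. (8), bosonization makes every component proportional to $f_\lambda$. The limit $z_1\to z_2$, in which the outgoing fields form a pair current, fixes the coefficient.

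At $T>0$, each factor $1/[2\pi(z-w)]$ becomes $iT\sqrt{ZW}/(1-ZW)$, where $Z=e^{-2\pi iTz}$ and $W=e^{2\pi iTw}$. We may therefore set
$$u=(1-Z_1W_1)(1-Z_2W_2),\qquad v=(1-Z_1W_2)(1-Z_2W_1).$$
For $|\Omega|=2\pi Tl$, the matrix element between Matsubara indices $n,n'\ge0$ is $i^2=-1$ times the coefficient of $Z_1^{n+l}W_1^nZ_2^{n'}W_2^{n'+l}$. Call the coefficient matrices of $f_\lambda$ and $f_\kappa$ simply $\lambda$ and $\kappa$. They do not depend on $T$.

Let $\eta=+1$ for spin fluctuations, $-1$ for channel fluctuations, and $0$ for charge and mixed spin-channel fluctuations. Frequencies of equal sign are coupled by Eq. (8), in which $P_\tau-P_\sigma$ contracts to $-2\eta$.

Frequencies of opposite sign are coupled by Eq. (7), with one fermion interchange and with $w_1\leftrightarrow w_2$. The latter sends $f_\kappa$ to $f_\lambda-f_\kappa$, and $-4\Pi$ contracts to $2|\eta|-1$. In the basis $(\omega>0,\ \omega<0)$ we obtain

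$$K=\begin{pmatrix}2\eta\lambda e^{i\varphi}&2|\eta|\lambda-\kappa\\ 2|\eta|\lambda-\kappa&2\eta\lambda e^{-i\varphi}\end{pmatrix},\qquad K_{\rm pair}=\kappa-4\lambda .\tag{9}$$

$K_{\rm pair}$ refers to the spin-singlet, channel-singlet, odd-frequency pair and follows directly from Eq. (7). The other pair sectors have $K=\pm\kappa$. At $\varphi=0$ the odd-frequency channel kernel equals $K_{\rm pair}$, as the SO(5) symmetry of the half-filled model requires [5,13].

For $\Omega\neq0$ there are also $l$ frequencies at which both legs of a bilinear are outgoing, or both incoming. These decouple from the rest, since correlators with three outgoing fields and one incoming field vanish. On them $K$ is an overlap of normalized states, so $\|K\|\le1$, and the weight replacing $m$ is $p(\pm X)$. For $|X|<1$ their equation is nonsingular and they contribute only $O(\Omega)$. We restrict dynamical statements to $|X|<1$. Static ones hold for all $X$.

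*Diagonalization.* Regard $f$ as an operator on generating functions $g(Z,W)$, so that $f=1/v$ is the identity. Apply it to $g=[(1-ZZ'^*)(1-WZ')]^{-1}$, set $W=Z^*$, and multiply by $(1-|Z|^2)(1-|Z'|^2)$.

The result is $uf$. It depends only on $\rho=\sqrt{v/u}$, the hyperbolic cosine of half the hyperbolic distance between $Z$ and $Z'$. For $f=1/v$, $f_\lambda$ and $f_\kappa$ it equals $\rho^{-2}$, $\rho^{-1}$ and $1/[\rho(1+\rho)]$, respectively.

Convolution on the hyperbolic disc with a function $F(\rho)$ multiplies the $h$-th power of the Poisson kernel by [16]

$$\hat F(\delta)\propto\int dt\,e^{\delta t}\int d\xi\,F\Big(\sqrt{\cosh^2(t/2)+\xi^2}\Big),\qquad h=\tfrac12+\delta .$$

The functions with imaginary $\delta$ form a complete set. Projecting them onto fixed $l$ gives the common eigenvectors

$$g^{(h)}=Z^l(1-ZW)^{h-1}\,{}_2F_1(h,h+l;1+l;ZW).\tag{10}$$

Each eigenvalue is $\hat F$ divided by the transform of $\rho^{-2}$.

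For $F=\rho^{-2s}$ the integral equals $2\pi\Gamma(s-\frac12+\delta)\Gamma(s-\frac12-\delta)/\Gamma(s)^2$. We use it at $s=1$, where it is $2\pi^2/\cos\pi\delta$, and continue it to $s=1/2$.

For $F=1/[\rho(1+\rho)]$, the $\xi$ integral is $2\arctan[\sinh(t/2)]/\sinh(t/2)$. At $\delta=i\nu$, the convolution theorem and a sum over residues give

$$\hat F=2\pi\,{\rm P}\!\!\int dy\,\frac{\tanh\pi(y-\nu)}{y\cosh\pi y}=\frac{4\pi\nu}{\sinh\pi\nu}\sum_{j\ge0}\frac{(-1)^j}{(j+\frac12)^2+\nu^2}.$$

With $\beta(x)=\sum_{j\ge0}(-1)^j/(j+x)$, the eigenvalues are

$$\lambda(\delta)=-\frac{\cot\pi\delta}{\pi\delta},\qquad\kappa(\delta)=\frac{\cot\pi\delta}{\pi}\Big[\beta(\tfrac12-\delta)-\beta(\tfrac12+\delta)\Big].\tag{11}$$

Both are even in $\delta$. Moreover $\kappa_0\equiv\kappa(0)=8C/\pi^2=0.742$, where $C$ is Catalan's constant.

As a check, a constant change of the bath has $h=1$, where $\lambda=0$ and $\kappa=1$. Equation (9) then gives $\delta G=2iG^2\,{\rm Im}\,\delta\Delta$. This is precisely the variation of $G=-i/2\gamma$.

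We also need an estimate on the line $\delta=\frac12+is$, $s>0$. Put $\theta=\tanh\pi s$ and $b={\rm Re}\,\beta(1+is)$, so that $|b|\le\ln2$. Using $\beta(x)+\beta(x+1)=1/x$,

$$\frac1\lambda=\frac{\pi(s-i/2)}\theta,\qquad\kappa\equiv\kappa_r+i\kappa_i=\frac\theta{\pi s}+\frac{2i\theta b}\pi,\qquad1-\kappa_r^2\ge\frac23\theta^2 .\tag{12}$$

The inequality is $x^{-2}-\sinh^{-2}x\le1/3$. Since $4/\pi^2<2/3$, we have $|\kappa|<1$ on this line. Also $\kappa=O(1/\delta)$ at infinity. By the maximum principle, $|\kappa|<1$ throughout the strip $|{\rm Re}\,\delta|<1/2$. In particular the matrix $\kappa$ has norm at most one.

## Results

*The incoherent metal is unstable.* Consider static singlet-singlet pairing at any $X<0$ and any filling. By Eq. (6), $p<0$ at all frequencies. The connected pair correlator is a Hermitian matrix, so $K_{\rm pair}\,p$ is similar to a Hermitian matrix. Its largest eigenvalue $\Lambda(T)$ therefore obeys the variational principle.

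As $T\to0$, any fixed finite block of this matrix tends to the corresponding block of $|p(X)|(4\lambda-\kappa)$. Expanding $f_\lambda$ at $l=0$ gives

$$\lambda_{nn'}=\sum_{j\le n,n'}c_j^2\,c_{n-j}\,c_{n'-j},\qquad c_j=4^{-j}\binom{2j}{j}.$$

Each $j$ contributes a positive semidefinite matrix. Take the trial vector with components $c_n$ for $n<L$, keep only $j=0$, and use $\|\kappa\|\le1$. Then

$$\liminf_{T\to0}\Lambda(T)\ge|p(X)|\Big(4\sum_{n<L}c_n^2-1\Big).\tag{13}$$

Since $c_n^2\simeq1/\pi n$ and $L$ is arbitrary, $\Lambda(T)\to\infty$.

The instability threshold is $\Lambda=1$, and $\Lambda\to0$ at high temperature. Thus **for every coupling and filling, the metallic paramagnet is unstable at all sufficiently low temperatures.** On a continuous branch of solutions, the threshold is crossed at some $T_c>0$.

At $N=1$, particle-hole symmetry makes the spin and channel problems real and symmetric, with $m=p(-X;\zeta)$. The same argument then applies to spin order at every $X<0$ and to odd-frequency channel order at every $X>0$.

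*Exponents.* A scaling solution of Eq. (5) requires $\det(1-Km)=0$. For spin and channel fluctuations, Eq. (9) gives
$$\det(1-Km)=1-4\lambda\,{\rm Re}\,M+|M|^2\kappa(4\lambda-\kappa),\qquad M=\eta\,p(-X)e^{2\pi iN}.$$

For real $M$ this factors as $(1-M\kappa)[1-M(4\lambda-\kappa)]$, and the first factor has no zero in the strip. The pair problem is therefore included by setting $M=-p(X)$. All three exponents solve

$$\boxed{\ \Psi(\delta)\equiv\frac{1-|M|^2\kappa(\delta)^2}{4\lambda(\delta)}+|M|^2\kappa(\delta)={\rm Re}\,M\ }\tag{14}$$

The coupling $J$ does not appear.

The remaining sectors have determinant $1-m^2\kappa^2$ or $1\pm p\kappa$, with no zero in the strip. In particular, no symmetric perturbation grows at low frequency, which is consistent with (A).

To locate the roots, write
$$\Psi=\frac{1-|M|^2}{4\lambda}+|M|^2\Psi_1,\qquad\Psi_1=\frac{1-\kappa^2}{4\lambda}+\kappa,$$
and consider the half strip $0<{\rm Re}\,\delta<1/2$, ${\rm Im}\,\delta>0$.

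The partial fractions of $1/\lambda=-\pi\delta\tan\pi\delta$ show that ${\rm Im}(1/\lambda)<0$ there. The function $\Psi_1$ is regular on the closed half strip, because $\kappa(1/2)=1$. It is real on both axes, and at infinity ${\rm Im}\,\Psi_1\to-\pi\,{\rm Re}\,\delta/4$. On the remaining edge, Eq. (12) gives

$${\rm Im}\,\Psi_1=-\frac\pi{8\theta}\Big[1-\kappa_r^2-\frac{4\theta^2}{\pi^2}+\Big(\kappa_i-\frac{2\theta}\pi\Big)^2\Big]<0 .$$

By the maximum principle, ${\rm Im}\,\Psi<0$ in the half strip. Roots therefore have real $\delta^2$, and $\Psi$ decreases strictly with $\delta^2$.

It starts from $+\infty$ at $\delta^2=-\infty$ and passes through $\kappa_0|M|^2$ at $\delta=0$. For $|M|<1$ it reaches $-\infty$ at $\delta=1/2$. So there is at most one pair of roots $\pm\delta$ in the strip, and exactly one if $|M|<1$. Furthermore,

$$\delta\ \text{is imaginary if and only if}\quad{\rm Re}\,M>\frac{8C}{\pi^2}|M|^2 .\tag{15}$$

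At $X=0$ we have $M=0$ and $\delta=0$, which recovers the impurity dimension $h=1/2$. At the zone center and corner, criterion (15) reads as follows.

| Fluctuation | Uniform ($X=1$) | Staggered ($X=-1$) |
|---|---|---|
| spin | $\cos2\pi N<-0.186$ | $\cos2\pi N>0.742$ |
| channel | $\cos2\pi N>0.186$ | $\cos2\pi N<-0.742$ |
| odd-frequency pair | never | always |

Solving Eq. (14) gives $\delta=0.345\,i$ for staggered pairs at every filling. At half filling it gives $\delta=0.91\,i$ for staggered spin, $0.345\,i$ for uniform channel, and $0.297$ for uniform spin fluctuations.

*Susceptibilities.* We now match the scaling solution to high frequencies, as is done for semi-local quantum liquids [17]. At low frequency, $\Phi$ is proportional to the eigenvector (10), with $\delta$ the root of Eq. (14). The connection formula for ${}_2F_1$ at $ZW\to1$ gives its large-$n$ coefficients:

$$g_n^{(h)}\propto\frac{\Gamma(2\delta)\,n^{\delta-1/2}}{\Gamma(h)^2\,\Gamma(h+l)}+(\delta\to-\delta).$$

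In the window $T,|\Omega|\ll|\omega|\ll T_0$, we therefore have $\Phi\simeq\alpha_+|\omega|^{\delta-1/2}+\alpha_-|\omega|^{-\delta-1/2}$, with

$$\frac{\alpha_-}{\alpha_+}=\frac{\Gamma(-2\delta)\Gamma(h)^2}{\Gamma(2\delta)\Gamma(1-h)^2}\,\mathcal G,\qquad\mathcal G=(2\pi T)^{2\delta}\,\frac{\Gamma(h+|\Omega|/2\pi T)}{\Gamma(1-h+|\Omega|/2\pi T)} .\tag{16}$$

For $n'\gg n$ the kernel factorizes as $\lambda_{nn'}\simeq g_n^{(1/2)}/\sqrt{\pi n'}$, which is the exchange of the dimension-1/2 boundary operator. The field and the frequencies of order $T_0$ thus act on low frequencies as a source for this one operator. Operators of higher dimension give subleading terms.

The scaling solution satisfies Eq. (5) without such a source, so the total source must cancel. This is one linear condition, $\alpha_+=r\alpha_-+s_1B$. The induced order parameter is likewise linear, and equals $\chi_0B+s_2\alpha_-$. The coefficients are set at the scale $T_0$ and have limits as $T,\Omega\to0$. Eliminating $\alpha_\pm$,

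$$\chi(q,\Omega,T)\simeq\chi_0+\frac{A\,\mathcal G}{1-R\,\mathcal G},\tag{17}$$

with nonuniversal constants $\chi_0$, $A$ and $R$. This applies to a generic local operator of the given symmetry, including the composite operators of Refs. [4,5].

For real $0<\delta<1/2$, $\mathcal G$ is small and the susceptibility stays finite. Continuing to real frequency gives the scaling law

$$\chi''(q,\omega,T)\propto T^{2\delta}\sinh\frac{\omega}{2T}\,\Big|\Gamma\Big(\frac12+\delta+\frac{i\omega}{2\pi T}\Big)\Big|^2 ,\tag{18}$$

whose exponent varies continuously across the zone.

At half filling, the static uniform spin susceptibility approaches its limit as $T^{0.59}$. The spin splitting of the self-energy grows as $BT^{\delta-1/2}$. Linear response therefore fails below a temperature proportional to $B^{4.9}$, in place of the impurity scale $B^2$.

For $\delta=i\nu$, the ratio (16) has modulus one. The Hamiltonian is real, so the static homogeneous equation is invariant under $(\alpha_+,\alpha_-)\to(\alpha_-^*,\alpha_+^*)$. This forces $|r|=1$, and hence $|R|=1$. Equation (17) becomes

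$$\chi(q,0,T)\simeq\chi_1+\chi_2\cot\!\big[\nu\ln(T/T_*)\big].\tag{19}$$

The paramagnetic solution then has a geometric sequence of singular temperatures, with ratio $e^{\pi/\nu}$. Each complex entry of the table is thus an instability for every metallic value of $J$.

*Comparison with simulations.* The table gives staggered spin order and uniform channel order near $N=1$, and staggered channel order near $N=1/2$. These orders were found in those regions in Ref. [4].

At $N=3/4$ we have ${\rm Re}\,M=0$, so no spin or channel exponent is complex at any wave vector. This is where Ref. [4] found no such order, and where Ref. [5] later found staggered pairing. Equation (13) supports the wave vector of Ref. [5], and shows that this instability is present at all fillings.

Reference [4] used a semicircular band, for which the same derivation gives $m=-1/3$ at $q=0$. The cusp exponent $2\delta$ of the uniform spin susceptibility is then $0.67$ at $N=1$ and $0.36$ at $N=3/4$. The first value accounts for the observed saturation. The second is slow enough to resemble the logarithm reported at $N=3/4$, and we predict eventual saturation there as well.

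We have not computed $T_c$ or determined which order wins, since both depend on the scale $T_0$. A real exponent also does not exclude an instability at that scale. Below the highest transition, Eqs. (17)–(19) describe the continued paramagnetic solution, which is the object studied in Ref. [2].

The pairing instability does not rely on a bipartite lattice, which matters for real compounds. Within the dynamical mean-field approximation, take any inversion-symmetric band and set $b_k=G_k/G-1$ at $\omega=0^+$. The relations $G=-i/2\gamma$ and ${\rm Im}\,\zeta=\gamma$ give $|b_k|=1$ and $\langle b_k\rangle=0$. The weight $p_q=\langle b_kb^*_{q-k}\rangle$ is real, equals one at $q=0$, and averages to zero over the zone. It is therefore negative somewhere, and there the pair exponent is complex by Eq. (15). To the extent that this model and approximation describe UBe$_{13}$, its large residual scattering belongs to a state that must become unstable, however frustrated the band structure.
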